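\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\TwoRep}{\mathrm{2Rep}}
\newcommand{\Chan}{\mathrm{Chan}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oF}{\overline{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
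\newcommand{\cN}{\mathcal{N}}

\title{Zero-error source-channel coding for arbitrary compact quantum groups, and a covariant Lov\'asz number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verdon proved that, for a quasitriangular compact quantum group $G$, the valid encodings in a $G$-covariant zero-error source-channel coding problem are the homomorphisms between two quantum confusability $G$-graphs. We remove the hypothesis on $G$ and answer two questions left open in that work. 1) The coding theorem holds for every compact quantum group, and for every way of adjoining side information that respects composition and mixing of channels. No braiding or tensor product is required. 2) It extends, in the same generality, to entanglement-assisted coding. 3) There is a covariant Lov\'asz number, given by a semidefinite programme, which is monotone under entanglement-assisted homomorphisms for every $G$ and multiplicative for quasitriangular $G$. 4) We characterise the classical $G$-graphs that are confusability graphs of classical covariant channels. Not all of them are.
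\end{abstract}

\section{Introduction}

\paragraph{Zero-error coding with symmetry.}
In zero-error source-channel coding, Charlie distributes a state between Alice and Bob. Alice encodes her share and sends it through a noisy channel, and Bob must reconstruct the state exactly from the output and his own share. For classical sources and channels the valid encodings are graph homomorphisms~\cite{NTR}. Stahlke~\cite{Sta} extended this to matrix algebras, using the noncommutative graphs of Duan, Severini and Winter~\cite{DSW}.

Verdon~\cite{Ver} studied the problem under a symmetry constraint. A \emph{system} is now a finite-dimensional $C^*$-algebra with an action of a compact quantum group $G$. A \emph{channel} is a covariant completely positive (CP) map preserving a canonical invariant functional. These form a category $\Chan(G)$. A channel $f$ has an underlying quantum relation $\R(f)$, which generalises the span of its Kraus operators, and a \emph{confusability graph} $\Gamma_f=\R(f)^\dagger\R(f)$. A channel $\cE:O\to A$ is a \emph{homomorphism} $(O,\Gamma_1)\to(A,\Gamma_2)$ if
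\[
\R(\cE)^\dagger\,\Gamma_2\,\R(\cE)\le\Gamma_1 .
\]
Verdon's coding theorem~\cite[Thm.~5.3]{Ver} identifies the valid encodings with the homomorphisms from a graph attached to the source to the graph of the noisy channel. It assumes that $G$ is quasitriangular.

\paragraph{The quasitriangularity hypothesis.}
This hypothesis is used to form the joint system of Alice and Bob as a tensor product. One cannot avoid it by finding a better tensor product: Woronowicz~\cite{Wor} showed that monoidal structures on $G$-$C^*$-algebras obeying three natural axioms correspond to unitary $R$-matrices.

However, the coding problem does not need the product of two arbitrary systems, because Bob's share is fixed throughout. One only needs to know the joint system $F(A)$ when Alice holds $A$, and the effect $F(f)$ on it of a local operation $f$. Successive operations should act successively, and a random choice of operation should act as the corresponding random choice. We assume nothing else.

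\begin{definition}\label{def:rule}
Let $G,G'$ be compact quantum groups. A \emph{composition rule} is a functor $F:\Chan(G)\to\Chan(G')$ which is \emph{affine}:
\[
F(\lambda f+(1-\lambda)g)=\lambda F(f)+(1-\lambda)F(g)\qquad(0\le\lambda\le1).
\]
\end{definition}

\noindent
The main case is $G'=G$. Tensoring with a fixed system, for quasitriangular $G$, is one composition rule. For any $G$ whatever, Bob may hold a finite-dimensional unitary representation $V$, which gives the rule $F_V(A)=V\otimes A\otimes V^*$. See Example~\ref{ex:rules}.

\begin{problem}\label{prob}
Fix a composition rule $F$, a \emph{source} channel $\cC:S\to F(O)$ and a communication channel $\cN:A\to B$. Call a channel $\cE:O\to A$ a \emph{valid encoding} if there is a channel $\cD:F(B)\to S$ with
\[
\cD\circ F(\cN\circ\cE)\circ\cC=\id_S .
\]
Determine the valid encodings.
\end{problem}

\noindent
A channel is \emph{reversible} if it has a left inverse in the category of channels. If $\cC$ is not reversible then no encoding is valid.

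\subsection{Our results}

Throughout, $G$ is an arbitrary compact quantum group unless we say otherwise.

\paragraph{Source-channel coding.}
Our main result solves Problem~\ref{prob} completely.

\begin{theorem*}[Thm.~\ref{thm:main}]
For every composition rule $F$ and reversible source $\cC:S\to F(O)$ there is a unique confusability graph $\Gamma_\cC$ on $O$ with the following property. For every channel $\cN:A\to B$, the valid encodings are exactly the homomorphisms $(O,\Gamma_\cC)\to(A,\Gamma_\cN)$.
\end{theorem*}

\noindent
Verdon's theorem is the case where $G$ is quasitriangular and $F$ is tensoring with Bob's system. Affinity cannot be dropped (Example~\ref{ex:nonaffine}). For every $G$, each confusability graph is the graph of a source (Proposition~\ref{prop:source}). The theorem also has an entanglement-assisted form (Theorem~\ref{thm:ea}).

The difficulty is that $\Gamma_f$ is built from the adjoint of $f$, which is usually not a channel. A composition rule is defined only on channels, and is not assumed to respect adjoints or dilations. We prove that the necessary compatibility is automatic.

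\begin{theorem*}[Thm.~\ref{thm:transport}]
Every composition rule $F$ induces a join-preserving map $F_*$ on confusability graphs such that $\Gamma_{F(f)}=F_*(\Gamma_f)$ for all channels $f$.
\end{theorem*}

\paragraph{A covariant Lov\'asz number.}
Verdon asked~\cite[\S1.2]{Ver} whether, for quasitriangular $G$, there is a covariant analogue of the quantum Lov\'asz number of~\cite{DSW}. It should be computable by a semidefinite programme, monotone under entanglement-assisted homomorphisms, and multiplicative. We construct one, and only the last property uses quasitriangularity.

\begin{theorem*}[Thms.~\ref{thm:sdp},~\ref{thm:mono},~\ref{thm:mult}]
There is a function $\vartheta$ on confusability $G$-graphs which is the value of a semidefinite programme and is monotone under entanglement-assisted homomorphisms. On the discrete graph on $A$ it equals the quantum dimension of $A$. If $G$ is quasitriangular then $\vartheta(\Gamma_1\boxtimes\Gamma_2)=\vartheta(\Gamma_1)\vartheta(\Gamma_2)$.
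\end{theorem*}

\paragraph{Classical channels.}
Verdon also asked~\cite[\S1.1]{Ver} whether every confusability $G$-graph on a commutative system comes from a channel with commutative target. Let $G$ act on a finite set $\Omega$ through the magic unitary $(u_{xk})$. Call $K\subseteq\Omega$ \emph{classical} if the projections $\sum_{k\in K}u_{xk}$, $x\in\Omega$, commute with one another.

\begin{theorem*}[Thm.~\ref{thm:classical}, Ex.~\ref{ex:square}]
A confusability $G$-graph on $\Omega$ comes from a channel with commutative target iff every edge lies in a classical clique. This fails for the $4$-cycle with its quantum automorphism group, which is quasitriangular.
\end{theorem*}

\subsection{Related work}

\paragraph{Quantum relations and channels.}
We build on the framework of~\cite{Ver}, and list the results we take from it in Section~\ref{sec:systems}. We do not use the withdrawn direction of~\cite[Prop.~3.6]{Ver}. Without symmetry, the passage from channels to quantum relations has recently been developed by Kornell and Lindenhovius~\cite{KL} and by Daws~\cite{Daw}. Functions were characterised among quantum relations by Kornell~\cite{Kor}. Lemma~\ref{lem:adjoint} is an analogue of the familiar fact that the right adjoint of an ordinary relation, when it exists, is its converse. The source in Proposition~\ref{prop:source} is essentially that of~\cite[Prop.~5.4]{Ver}, which follows Stahlke; we check that it needs no braiding.

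\paragraph{Lov\'asz numbers.}
Our definition of $\vartheta$ and its two programmes are categorical versions of those in~\cite{DSW}, which generalise~\cite{Lov}. The monotonicity proof adapts that of~\cite[Thm.~19]{Sta}, including its use of the top eigenvalue of the shared state. Even for trivial $G$, the resulting capacity bound is not always attained~\cite{WD}.

\paragraph{Quantum symmetries of graphs.}
For triangle-free graphs our criterion for classical channels reduces to the relations defining Bichon's quantum automorphism group~\cite{Bic}. Compatible actions on vertices and hyperedges, like those in Section~\ref{sec:classical}, were studied by Faro\ss~\cite{Far}.

\section{Background}

\subsection{The 2-category $\TwoRep(G)$}

We use the $C^*$-2-category $\TwoRep(G)$ of~\cite[\S2.1, App.~A]{Ver}, but write equations inline. Its objects are the separable standard Frobenius algebras in $\Rep(G)$, its 1-morphisms are dagger bimodules, and its 2-morphisms are bimodule maps. The trivial algebra $r_0$ has $\End(r_0)\simeq\Rep(G)$, and we write $\one$ for $\id_{r_0}$. Objects have direct sums $\boxplus$, 1-morphisms have direct sums $\oplus$, projections split, and the spaces of 2-morphisms are finite-dimensional.

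The composite of $X:r\to s$ and $Y:s\to t$ is written $XY$. For 2-morphisms, $\otimes$ is horizontal composition, and juxtaposition is vertical composition, read from right to left.

Each $X:r\to s$ has a dual $X^*$, with cup $\eta_X:\id_s\to X^*X$ and cap $\epsilon_X:XX^*\to\id_r$. It is \emph{separable} if $\dim_L(X)=\eta_X^\dagger\eta_X$ and $\dim_R(X)=\epsilon_X\epsilon_X^\dagger$ are invertible. Any 1-morphism with a separable direct summand is separable. The \emph{left partial trace} of $a:XD\to XE$ is
\[
\tr_X(a)=(\eta_X^\dagger\otimes1_E)(1_{X^*}\otimes a)(\eta_X\otimes1_D):D\to E .
\]
Each $\End(X)$ has a faithful positive trace $\Tr$, namely the standard trace of the underlying intertwiner. It is unchanged by left and right partial traces~\cite[Lem.~A.3]{Ver}. Consequently, bending a leg of a 2-morphism with a cup or cap preserves the inner product $\Tr(a^\dagger b)$.

\subsection{Systems, channels and graphs}\label{sec:systems}

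Systems are assumed nonzero. Each is of the form $XX^*$ for a separable $X:r_0\to s$~\cite[Prop.~2.8]{Ver}, and we often call $X$ itself the system. For systems $X:r_0\to s$ and $Y:r_0\to t$, a \emph{relation} $L:X\to Y$ is a projection in $\End(Y^*X)$. Relations are ordered as projections, with join $\vee$ and complement $L^\perp=1-L$.

\begin{definition}
Let $a:XD\to YE$ be a 2-morphism. We call $D$ and $E$ its \emph{auxiliary legs}. Let $\hat a:Y^*X\to ED^*$ be the result of bending the legs $Y$ and $D$. We write $[a]:X\to Y$ for the support projection of $\hat a^\dagger\hat a$.
\end{definition}

\noindent
For trivial $G$ and matrix algebras, $a$ is a matrix of operators $X\to Y$, and $[a]$ encodes the span of its entries. We use the following results of~\cite{Ver}.

\begin{itemize}
\item[(V1)] (Prop.~2.9, Lem.~2.10, Thm.~2.12.) Every CP morphism $f:XX^*\to YY^*$ has a \emph{dilation} $k:X\to YE$, and every such $k$ occurs. The map $f\mapsto\hat k^\dagger\hat k$ is an isomorphism of convex cones onto the positive elements of $\End(Y^*X)$. Rescale $k$ by certain positive invertible elements of $\End(\id_s)$ and $\End(\id_t)$, depending only on $X$ and $Y$; this does not change $[k]$. Then $f$ is a channel iff $k$ is an isometry.
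\item[(V2)] (Prop.~3.5.) Relations form a dagger category, whose identities are the \emph{discrete graphs} $\Delta=[1_X]$. The assignment $\R(f)=[k]$ is a full dagger functor from CP morphisms to relations.
\item[(V3)] (Props.~3.11, 3.12.) A \emph{confusability graph} is a relation $\Gamma:X\to X$ with $\Gamma^\dagger=\Gamma\ge\Delta$. These are exactly the relations $\Gamma_f=\R(f)^\dagger\R(f)$ of channels $f$ out of $X$.
\item[(V4)] (Thm.~4.4.) A channel $f$ is reversible iff $\Gamma_f=\Delta$.
\end{itemize}

\noindent
Since $\R(f+g)=\R(f)\vee\R(g)$, composition of relations preserves joins, and hence order. We call $L$ a \emph{channel relation} if $L=\R(f)$ for a channel $f$, or equivalently if $L=[k]$ for an isometry $k:X\to YE$. In that case $L^\dagger L\ge\Delta$.

The direct sum of systems $X:r_0\to s$ and $X':r_0\to s'$ is the row $(X,X'):r_0\to s\boxplus s'$. A relation into it is a pair of relations. The trivial system $\mathbb C$ is $\one$. The unique channel $X\to\one$ has dilation $1_X:X\to\one X$, so its relation is the largest one, which we write $\top_X$. By uniqueness, $\top_YL=\top_X$ for every channel relation $L:X\to Y$.

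\subsection{A calculus for relations}

Call $l:X\to YE$ \emph{minimal} if $\hat l\hat l^\dagger$ is invertible. Then $(1_Y\otimes c)l=l$ forces $c=1_E$. Splitting projections shows that every relation is $[l]$ for a minimal $l$, and that $l$ can be taken to be an isometry for a channel relation.

\begin{lemma}\label{lem:calc}
Let $a:XD\to YE$.
\begin{enumerate}
\item[(i)] For $l:X\to YE'$, we have $[a]\le[l]$ iff $a=(1_Y\otimes c)(l\otimes1_D)$ for some $c:E'D\to E$. In particular, for $Y=X$, we have $[a]\le\Delta$ iff $a=1_X\otimes c$.
\item[(ii)] We have $[a^\dagger]=[a]^\dagger$. For $l:Y\to ZE'$ we have $[l][a]=[(l\otimes1_E)a]$. For $b:YE\to ZE''$ we have $[ba]\le[b][a]$.
\item[(iii)] We have $[a]\le L^\perp$ iff $\Tr(b^\dagger a)=0$ for all $b:XD\to YE$ with $[b]\le L$.
\item[(iv)] For $k:X\to YE$, put $k^\flat=(1_Y\otimes\epsilon_E)(k\otimes1_{E^*}):XE^*\to Y$. Then $[k]^\dagger[k]=[k^{\flat\dagger}k^\flat]$.
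\end{enumerate}
\end{lemma}

\begin{proof}
(i) The support of $\hat a^\dagger\hat a$ lies under that of $\hat l^\dagger\hat l$ iff $\hat a=c'\hat l$ for some $c'$. Now bend the legs back.

(ii) Bending an auxiliary leg does not change the bracket, so $a$ may be replaced by a dilation $X\to YED^*$. The first two statements are then (V2), written in terms of dilations. For the third, use (i) to write $b=(1\otimes c)(l\otimes1_E)$ with $[l]=[b]$.

(iii) We have $[b]\le L$ iff $\hat b=\hat bL$, and bending preserves the inner product.

(iv) Apply (ii), using $[k^\flat]=[k]$.
\end{proof}

\noindent
By (i), the bracket cannot increase when we act on the auxiliary legs or tensor on the right with an identity.

\section{Composition rules and confusability graphs}

\begin{example}\label{ex:rules}
The following are composition rules.
\begin{enumerate}
\item For quasitriangular $G$ and any system $O_B$, put $F(A)=A\boxtimes O_B$ and $F(f)=f\boxtimes\id$. This is the setting of~\cite[\S5]{Ver}.
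\item For any $G$ and nonzero $V\in\Rep(G)$, put $F_V(A)=V\otimes A\otimes V^*$ and $F_V(f)=1\otimes f\otimes1$. This sends the system $X$ to $VX$, and an isometric dilation $k$ to $1_V\otimes k$. Bob's own system is $F_V(\mathbb C)=B(V)$. Any system embeds covariantly in $B(V)$ by its regular representation, so there is no restriction on what Bob can store.
\item For a compact group $G$, restriction to a closed subgroup $G'$ is a composition rule. Composing it with the rules above allows the source and the decoder to have less symmetry than the encoder.
\end{enumerate}
\end{example}

\noindent
For the rest of this section fix an arbitrary composition rule $F$. We first let it act on channel relations.

\begin{lemma}\label{lem:descend}
The formula $\oF(\R(f))=\R(F(f))$ defines a functor on channel relations which preserves order and binary joins.
\end{lemma}

\begin{proof}
Let $f,g$ be channels with $\R(f)\le\R(g)$. By (V1), $g-\lambda f$ is CP for some $\lambda\in(0,1)$. Hence $g=\lambda f+(1-\lambda)g'$ for a channel $g'$. By affinity $\R(F(f))\le\R(F(g))$, so $\oF$ is well defined and monotone. It is a functor by (V2). It preserves joins because $\R(f)\vee\R(g)=\R(\frac12f+\frac12g)$.
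\end{proof}

\noindent
A monotone functor preserves adjunctions. The next lemma lets us recover a converse from an adjunction.

\begin{lemma}\label{lem:adjoint}
Let $T:X\to Y$ be a channel relation, and let $I:Y\to X$ be a relation with $TI\le\Delta$ and $\Delta\le IT$. Then $I=T^\dagger$.
\end{lemma}

\begin{proof}
Since $T^\dagger T\ge\Delta$, we have $I\le T^\dagger TI\le T^\dagger$.

For the reverse inequality, write $T=[k]$ with $k:X\to YE$ a minimal isometry, and $I=[m]$ with $m:YD\to X$. By Lemma~\ref{lem:calc}(ii), $[km]=TI\le\Delta$. Hence $km=1_Y\otimes a$ for some $a:D\to E$.

Let $m^\sharp:Y\to XD^*$ be $m$ with its auxiliary leg bent. Then $IT=[(m^\sharp\otimes1_E)k]$. As $\Delta\le IT$, Lemma~\ref{lem:calc}(i) gives $c:D^*E\to\id_s$ with $1_X=(1_X\otimes c)(m^\sharp\otimes1_E)k$. Bending $c$ to a 2-morphism $b:E\to D$, this reads
\[
nk=1_X,\qquad\text{where }n=m(1_Y\otimes b):YE\to X .
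\]
Therefore $k=knk=(1_Y\otimes ab)k$, and minimality gives $ab=1_E$. So $kn=1_{YE}$. The isometry $k$ is thus invertible, with $k^\dagger=n$, and $T^\dagger=[n]\le[m]=I$.
\end{proof}

\begin{definition}
A \emph{surjection} is a relation $[k]$, where $k:X\to YE$ is unitary and $E$ is separable.
\end{definition}

\begin{lemma}\label{lem:surj}
If $T$ is a surjection then $T$ and $T^\dagger$ are channel relations, and $\oF(T^\dagger)=\oF(T)^\dagger$.
\end{lemma}

\begin{proof}
Let $T=[k]$ as in the definition. Since $kk^\dagger=1$, we have $k^\flat k^{\flat\dagger}=1_Y\otimes\dim_R(E)$. So $k^{\flat\dagger}(1_Y\otimes\dim_R(E)^{-1/2})$ is an isometry $Y\to XE^*$ with relation $T^\dagger$. Also $TT^\dagger=[kk^\dagger]\le\Delta$ and $\Delta\le T^\dagger T$. Apply $\oF$ to these two inequalities, and then use Lemma~\ref{lem:adjoint} in $\TwoRep(G')$.
\end{proof}

\noindent
We can now transport confusability graphs along $F$. The idea is to turn a graph into a channel relation by allowing erasure.

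\begin{theorem}\label{thm:transport}
For each system $A$ there is a map $F_*$, from confusability graphs on $A$ to confusability graphs on $F(A)$, which preserves binary joins and satisfies
\[
\Gamma_{F(f)}=F_*(\Gamma_f)
\]
for every channel $f$ out of $A$. In particular $F_*$ is monotone and $F_*(\Delta)=\Delta$.
\end{theorem}

\begin{proof}
\emph{Definition of $F_*$.} Let $A=XX^*$ with $X:r_0\to s$. For a confusability graph $\Gamma$ on $X$, consider the relations
\[
J_0=(\Delta,0):X\to(X,\one),\qquad\Gamma^+=(\Gamma,\top_X):X\to(X,\one).
\]
The first is the relation of the inclusion of a summand, which is a channel. The second is also a channel relation. Indeed, choose $g:X\to XD$ with $[g]=\Gamma$ and $\|g\|<1$. Together with the invertible 2-morphism $(1-g^\dagger g)^{1/2}:X\to\one X$, it forms an isometry with relation $\Gamma^+$. Define
\[
F_*(\Gamma)=\oF(J_0)^\dagger\,\oF(\Gamma^+).
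\]
Since $(\Gamma\vee\Gamma')^+=\Gamma^+\vee\Gamma'^+$, this preserves joins. It remains to prove $\Gamma_{F(f)}=F_*(\Gamma_f)$, for then (V3) shows that every $F_*(\Gamma)$ is a confusability graph.

\smallskip
\emph{Factorising the channel.} Let $f$ have isometric dilation $k:X\to YE$. By adding to $E$ a summand $Y^*X$, into which $k$ maps by zero, we may assume that $E$ is separable. Put $Z=Y(E\oplus E)$. Let $v,v':X\to Z$ be the isometries given by $k$ in the first and in the second summand. Their ranges are orthogonal.

Split $1-vv^\dagger=ww^\dagger$, with $w:X'\to Z$ an isometry. Then $v'=ww'$ for an isometry $w':X\to X'$. Both $Z$ and $X'$ contain $X$ as a summand, so both are systems. We define three surjections.
\begin{itemize}
\item $T:Z\to Y$ is given by the identity $Z\to Y(E\oplus E)$.
\item $P:Z\to(X,X')$ is given by the unitary $Z\to X\oplus X'$ with components $v^\dagger,w^\dagger$. Here $X\oplus X'$ is the composite of $(X,X')$ with the column $\binom{\id_s}{\id_s}:s\boxplus s\to s$.
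\item $Q=\Delta\oplus\top_{X'}:(X,X')\to(X,\one)$ is given by the identification of $(X,X')$ with the composite of $(X,\one)$ and $\mathrm{diag}(\id_s,X'):s\boxplus r_0\to s\boxplus s$.
\end{itemize}
These are a partial trace, a two-outcome measurement, and the erasure of the second summand. Let $J:X\to(X,X')$ and $J':X'\to(X,X')$ be the relations of the inclusions, and put $L=TP^\dagger$. By Lemma~\ref{lem:surj}, $L$ and $L^\dagger$ are channel relations and $\oF(L^\dagger)=\oF(L)^\dagger$.

We have $P^\dagger J=[v]$ and $P^\dagger J'=[w]$. Also $T[v]=T[v']=\R(f)$, since $v$ and $v'$ are both dilations of $f$. Hence
\begin{equation}\label{eq:fact}
\R(f)=LJ=LJ'[w'],\qquad J=Q^\dagger J_0 .
\end{equation}

\smallskip
\emph{Computing the graph.} By~\eqref{eq:fact} and Lemma~\ref{lem:surj},
\[
\Gamma_{F(f)}=\oF(J)^\dagger\,\oF(L)^\dagger\,\oF(L)\,\oF(J)=\oF(J)^\dagger\,\oF(L^\dagger LJ)=\oF(J_0)^\dagger\,\oF(QL^\dagger LJ).
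\]
So it suffices to show that $QL^\dagger LJ=\Gamma_f^+$. The first component of this relation is $J^\dagger L^\dagger LJ=\Gamma_f$. The second is
\[
\top_{X'}\,J'^\dagger L^\dagger LJ=\top_{X'}\,(LJ')^\dagger(LJ')\,[w']\ \ge\ \top_{X'}[w']=\top_X,
\]
because $LJ'$ and $[w']$ are channel relations. As $\top_X$ is the largest relation, equality holds.
\end{proof}

\section{Covariant zero-error source-channel coding}

\subsection{The coding theorem}

\begin{theorem}\label{thm:main}
Let $F$ be a composition rule and $\cC:S\to F(O)$ a reversible channel. There is a unique confusability graph $\Gamma_\cC$ on $O$ such that, for every channel $f$ out of $O$,
\begin{equation}\label{eq:char}
F(f)\circ\cC\text{ is reversible}\iff\Gamma_f\le\Gamma_\cC .
\end{equation}
Consequently, for any channel $\cN:A\to B$, a channel $\cE:O\to A$ is a valid encoding iff it is a homomorphism $(O,\Gamma_\cC)\to(A,\Gamma_\cN)$. This last property also determines $\Gamma_\cC$.
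\end{theorem}

\begin{proof}
Let $\mathcal G$ be the set of confusability graphs $\Gamma$ on $O$ with
\[
\R(\cC)^\dagger F_*(\Gamma)\,\R(\cC)\le\Delta .
\]
It contains $\Delta$ by (V4). By Theorem~\ref{thm:transport} it is closed under joins and under passing to smaller confusability graphs. Its members are projections in a finite-dimensional $C^*$-algebra, so it has a largest member $\Gamma_\cC$, and $\mathcal G=\{\Gamma:\Gamma\le\Gamma_\cC\}$.

By Theorem~\ref{thm:transport}, the confusability graph of $F(f)\circ\cC$ is $\R(\cC)^\dagger F_*(\Gamma_f)\R(\cC)$. By (V4), this channel is reversible iff $\Gamma_f\in\mathcal G$. This proves~\eqref{eq:char}. Uniqueness holds because every confusability graph is some $\Gamma_f$, by (V3).

Taking $f=\cN\circ\cE$, so that $\Gamma_f=\R(\cE)^\dagger\Gamma_\cN\R(\cE)$, gives the statement about encodings. Taking $\cE=\id$ in that statement recovers~\eqref{eq:char}.
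\end{proof}

\noindent
By uniqueness, $\Gamma_\cC$ is the source graph of~\cite[Def.~5.2]{Ver} in the setting of Example~\ref{ex:rules}(1).

\begin{example}[Affinity is needed]\label{ex:nonaffine}
Let $G$ be trivial, and consider the functor $F(A)=A\otimes A$, $F(f)=f\otimes f$. Let $O$ be the classical system on $\{a,a',b,b'\}$, and let $\cC$ send a bit to $(a,b)$ or to $(a',b')$. Let $f_1$ identify $a$ with $a'$, let $f_2$ identify $b$ with $b'$, and let $f_3$ make both identifications. Then $F(f_i)\circ\cC$ is reversible for $i=1,2$ but not for $i=3$. Since $\Gamma_{f_3}=\Gamma_{f_1}\vee\Gamma_{f_2}$, no graph satisfies~\eqref{eq:char}.
\end{example}

\noindent
Next we show that all graphs occur, so that homomorphisms have an operational meaning for every $G$.

\begin{proposition}\label{prop:source}
Let $\Gamma$ be a confusability graph on $O=XX^*$, and let $V=XX^*$, regarded as a representation. There is a reversible source $\cC:S\to F_V(O)$, with $S=\mathbb C$ or $S=\mathbb C\oplus\mathbb C$, such that $\Gamma_\cC=\Gamma$.
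\end{proposition}

\begin{proof}
A nonzero 2-morphism out of $\one$ is a multiple of an isometry, so every nonzero relation out of $\one$ is a channel relation. The only relations $\one\to\one$ are $0$ and $\Delta$. Put $m=1_X\otimes\eta_X:\one X\to VX$, where the input $X$ is an auxiliary leg.

If $\Gamma^\perp=0$, let $\cC$ be a channel out of $\mathbb C$ with relation $[m]$. All channels out of $\mathbb C$ are reversible, so~\eqref{eq:char} holds with $\Gamma_\cC=\Gamma$.

Otherwise choose $l:X\to XD$ with $[l]=\Gamma^\perp$, and put $m'=(1_V\otimes l^\dagger)(m\otimes1_D):\one XD\to VX$. This is nonzero, being $1_X$ tensored with a bent copy of $l^\dagger$. Let $\cC$ be a channel out of $\mathbb C\oplus\mathbb C$ whose relation has components $[m]$ and $[m']$.

Let $f$ be a channel out of $O$, and choose $g:X\to XD'$ with $[g]=\Gamma_f$. By Lemma~\ref{lem:calc}(i) and (iv), $\Gamma_{F_V(f)}=[1_V\otimes g]$. By (V4), $F_V(f)\circ\cC$ is reversible iff the off-diagonal component $[m]^\dagger[1_V\otimes g][m']$ of its graph vanishes. By Lemma~\ref{lem:calc}(ii), this component is the bracket of
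\[
(m^\dagger\otimes1_{D'})(1_V\otimes g)m'=1_X\otimes\tr_X(gl^\dagger)=1_X\otimes\hat g\hat l^\dagger .
\]
As $X$ is separable, it vanishes iff $\hat g\hat l^\dagger=0$. That happens iff $[g]$ and $[l]$ are orthogonal, that is, iff $\Gamma_f\le\Gamma$. Taking $f=\id$ shows that $\cC$ is reversible, and~\eqref{eq:char} gives $\Gamma_\cC=\Gamma$.
\end{proof}

\noindent
In particular, a reversible source for any composition rule has the same valid encodings as a source of at most one classical bit for the rule $F_V$.

\subsection{Entanglement assistance}

Let Alice and Bob share an invariant pure state, that is, an isometry $\omega:\one\to V'V$ in $\Rep(G)$. Alice holds $V$ and Bob holds $V'$. Adjoining this state to $O=XX^*$ is the channel $e_\omega:O\to F_{V'}(F_V(O))$ with isometric dilation $\omega\otimes1_X$. An \emph{assisted encoding} is a pair $(\omega,\cE)$, where $\cE:F_V(O)\to A$ is a channel. It is \emph{valid} if
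\[
F\big(F_{V'}(\cN\circ\cE)\circ e_\omega\big)\circ\cC
\]
is reversible.

For $a:VXD\to VXE$ define
\begin{equation}\label{eq:slice}
a_\omega=(\omega^\dagger\otimes1)(1_{V'}\otimes a)(\omega\otimes1)=\tr_V\big(a(\sigma\otimes1)\big):XD\to XE .
\end{equation}
Here we have written $\omega=(c\otimes1_V)\eta_V$, and $\sigma\in\End(V)$ is the transpose of $c^\dagger c$. It is positive, with $\Tr(\sigma)=1$. The map $a\mapsto a_\omega$ commutes with all operations on auxiliary legs. So by Lemma~\ref{lem:calc}(i), the formula $[a]_\omega=[a_\omega]$ defines a monotone map from relations on $VX$ to relations on $X$.

\begin{definition}
An \emph{entanglement-assisted homomorphism} $(O,\Gamma_1)\to(A,\Gamma_2)$ is a pair $(\omega,\cE)$ as above with $\big(\R(\cE)^\dagger\Gamma_2\R(\cE)\big)_\omega\le\Gamma_1$.
\end{definition}

\noindent
For $V=V'=\one$ this is an ordinary homomorphism. For trivial $G$ and matrix algebras it is Stahlke's notion, stated for the complementary graphs.

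\begin{theorem}\label{thm:ea}
In the setting of Theorem~\ref{thm:main}, an assisted encoding is valid iff it is an entanglement-assisted homomorphism $(O,\Gamma_\cC)\to(A,\Gamma_\cN)$.
\end{theorem}

\begin{proof}
Let $g:VX\to YD$ be an isometric dilation of $\cN\circ\cE$. Then $f=F_{V'}(\cN\circ\cE)\circ e_\omega$ has dilation $k=(1_{V'}\otimes g)(\omega\otimes1_X)$, and $k^{\flat\dagger}k^\flat=(g^{\flat\dagger}g^\flat)_\omega$. By Lemma~\ref{lem:calc}(iv), $\Gamma_f=\big(\R(\cE)^\dagger\Gamma_\cN\R(\cE)\big)_\omega$. Now apply~\eqref{eq:char}.
\end{proof}

\section{A covariant Lov\'asz number}

\begin{definition}\label{def:theta}
For a confusability graph $\Gamma$ on $X:r_0\to s$, put
\[
\vartheta(\Gamma)=\sup\big\{\|1+T\|\ :\ T\in\End(XW),\ [T]\le\Gamma^\perp,\ 1+T\ge0\big\},
\]
where $W$ ranges over the nonzero 1-morphisms out of $s$.
\end{definition}

\noindent
Taking $T=0$ shows that $\vartheta\ge1$. For trivial $G$ and a matrix algebra, this is the number $\tilde\vartheta$ of~\cite{DSW}. Write $\Phi=\epsilon_X^\dagger\epsilon_X\in\End(XX^*)$. In the next theorem $X^*$ is an auxiliary leg.

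\begin{theorem}\label{thm:sdp}
The number $\vartheta(\Gamma)$ is the common optimal value of the semidefinite programmes
\begin{align}
&\max\big\{\Tr\big(\Phi(1_X\otimes\rho+T)\big)\ :\ \rho\ge0,\ \Tr(\rho)=1,\ [T]\le\Gamma^\perp,\ 1_X\otimes\rho+T\ge0\big\},\tag{P}\\
&\min\big\{\|\tr_X(M)\|\ :\ [M]\le\Gamma,\ M\ge\Phi\big\},\tag{D}
\end{align}
where $\rho\in\End(X^*)$ and $T,M\in\End(XX^*)$. For the discrete graph on $A=XX^*$, it equals the quantum dimension $d(A)=\Tr(1_{XX^*})$.
\end{theorem}

\begin{proof}
\emph{Duality.} By Lemma~\ref{lem:calc}, the conditions $[M]\le\Gamma$ and $[T]\le\Gamma^\perp$ define $\dagger$-closed subspaces of $\End(XX^*)$ which are orthogonal complements of each other. Write (D) as the minimisation of $\lambda$ subject to $M\ge\Phi$ and $\lambda1\ge\tr_X(M)$. With multipliers $N\ge0$ and $\rho\ge0$, its Lagrangian is
\[
\lambda(1-\Tr\rho)+\Tr\big(M(1_X\otimes\rho-N)\big)+\Tr(\Phi N).
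\]
This is bounded below iff $\Tr\rho=1$ and $[N-1_X\otimes\rho]\le\Gamma^\perp$. So (P) is the dual of (D). Both are strictly feasible: take $M$ a large scalar, $T=0$, and $\rho$ a scalar. By strong duality~\cite[Thm.~3.1]{VB} their values agree and are attained. Call this value $p$.

\smallskip
\emph{Proof that $\vartheta(\Gamma)\le p$.} Let $T\in\End(XW)$ be as in Definition~\ref{def:theta}. Let $e$ be the spectral projection of $1+T$ for the eigenvalue $\lambda=\|1+T\|$. Put $W'=W(XW)^*$, and let $\psi:\one\to XW'$ be the normalisation of $(e\otimes1)\epsilon_{XW}^\dagger$. Then $((1+T)\otimes1)\psi=\lambda\psi$. Write $\psi=(1_X\otimes b)\epsilon_X^\dagger$ with $b:X^*\to W'$. The pair
\[
\rho=b^\dagger b,\qquad T'=(1_X\otimes b^\dagger)(T\otimes1)(1_X\otimes b)
\]
is feasible for (P), with value $\psi^\dagger((1+T)\otimes1)\psi=\lambda$.

\smallskip
\emph{Proof that $p\le\vartheta(\Gamma)$.} Let $(\rho,T)$ be feasible for (P), and put $\rho_\delta=\rho+\delta1$ with $\delta>0$. Then $(1\otimes\rho_\delta^{-1/2})T(1\otimes\rho_\delta^{-1/2})$ is admissible in Definition~\ref{def:theta}. Hence $1\otimes\rho+T\le\vartheta(\Gamma)(1\otimes\rho_\delta)$. Pairing with $\Phi$ bounds the objective by $\vartheta(\Gamma)\Tr(\rho_\delta)$. Let $\delta\to0$.

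\smallskip
\emph{The discrete graph.} Put $z=\dim_L(X)$. For $\Gamma=\Delta$, the variable in (D) is $M=1_X\otimes y$, and $\tr_X(M)=z\otimes y$. So the value of (D) is the least $\lambda$ with $\Phi\le\lambda(1_X\otimes z^{-1}\otimes1_{X^*})$. This is $\epsilon_X(1_X\otimes z\otimes1_{X^*})\epsilon_X^\dagger=\Tr(1_{XX^*})$.
\end{proof}

\begin{theorem}\label{thm:mono}
If there is an entanglement-assisted homomorphism from $\Gamma_1$ to $\Gamma_2$, then $\vartheta(\Gamma_1)\le\vartheta(\Gamma_2)$.
\end{theorem}

\begin{proof}
Let $\Gamma_j$ be a graph on $X_j$, and let $(\omega,\cE)$ be the homomorphism. Take an isometric dilation $k:VX_1\to X_2D$ of $\cE$, and take $\sigma$ as in~\eqref{eq:slice}. Let $T\in\End(X_1W)$ be admissible for $\Gamma_1$. We may assume that $\lambda=\|1+T\|>1$. Define
\[
T'=\|\sigma\|^{-1}(k\otimes1_W)(\sigma\otimes T)(k^\dagger\otimes1_W)\in\End(X_2DW).
\]
The trace is multiplicative on $\End(V)\otimes\End(X_1W)$, so tensor products of nonzero spectral projections of $\sigma$ and $T$ are nonzero. Thus the eigenvalues of $\|\sigma\|^{-1}\sigma\otimes T$ are at least $-1$, and include $\lambda-1$. Conjugating by an isometry preserves the nonzero spectrum. Hence $1+T'\ge0$ and $\|1+T'\|\ge\lambda$.

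It remains to check that $[T']\le\Gamma_2^\perp$. Let $a\in\End(X_2DW)$ have $[a]\le\Gamma_2$, and put $b=(k^\dagger\otimes1)a(k\otimes1)$. Then $[b]\le\R(\cE)^\dagger\Gamma_2\R(\cE)$, so $[b_\omega]\le\Gamma_1$. By~\eqref{eq:slice} and Lemma~\ref{lem:calc}(iii),
\[
\|\sigma\|\,\Tr(a^\dagger T')=\Tr\big(b^\dagger(\sigma\otimes T)\big)=\Tr\big((b_\omega)^\dagger T\big)=0 .
\]
A second use of Lemma~\ref{lem:calc}(iii) finishes the proof.
\end{proof}

\noindent
Suppose now that $G$ is quasitriangular. Then $\TwoRep(G)$ has a tensor product $\boxtimes$, which is a unitary 2-functor given on 2-morphisms by the tensor product of intertwiners~\cite[App.~A.2]{Ver}. We suppress its structure unitaries. We have $\Tr(a\boxtimes b)=\Tr(a)\Tr(b)$. So products of nonzero projections are nonzero, and $\|a\boxtimes b\|=\|a\|\|b\|$ for positive $a,b$.

\begin{lemma}\label{lem:dual}
Let $X=X_1\boxtimes X_2$. The dual $X_1^*\boxtimes X_2^*$, with cup $\eta'=\eta_{X_1}\boxtimes\eta_{X_2}$ and cap $\epsilon'=\epsilon_{X_1}\boxtimes\epsilon_{X_2}$, is unitarily equivalent to the chosen dual of $X$.
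\end{lemma}

\begin{proof}
By uniqueness of duals and polar decomposition, we may assume that $\eta'=(1\otimes c)\eta_X$ and $\epsilon'=\epsilon_X(c^{-1}\otimes1)$ for a positive invertible $c\in\End(X)$. Then
\[
\Tr(c^2)=\Tr(\eta'^\dagger\eta')=\Tr(1_{X_1})\Tr(1_{X_2})=\Tr(1_X).
\]
In the same way $\Tr(c^{-2})=\Tr(\epsilon'\epsilon'^\dagger)=\Tr(1_X)$. So $\Tr((c-c^{-1})^2)=0$, and $c=1$.
\end{proof}

\noindent
Bending therefore commutes with $\boxtimes$. The product $\Gamma_1\boxtimes\Gamma_2$ of two graphs, taken as projections, is a graph on $X_1\boxtimes X_2$. Moreover $[a\boxtimes b]=[a]\boxtimes[b]$, and hence $\Gamma_{f\boxtimes g}=\Gamma_f\boxtimes\Gamma_g$ by Lemma~\ref{lem:calc}(iv).

\begin{theorem}\label{thm:mult}
If $G$ is quasitriangular then $\vartheta(\Gamma_1\boxtimes\Gamma_2)=\vartheta(\Gamma_1)\vartheta(\Gamma_2)$.
\end{theorem}

\begin{proof}
Let $T_j$ be admissible for $\Gamma_j$ in Definition~\ref{def:theta}. Then $(1+T_1)\boxtimes(1+T_2)=1+T$, where
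\[
T=T_1\boxtimes1+1\boxtimes T_2+T_1\boxtimes T_2 .
\]
The bracket of each summand is orthogonal to $\Gamma_1\boxtimes\Gamma_2$. So $T$ is admissible, and $\|1+T\|=\|1+T_1\|\|1+T_2\|$. This gives one inequality.

For the other, let $M_j$ be optimal in (D) for $\Gamma_j$. Then $[M_1\boxtimes M_2]\le\Gamma_1\boxtimes\Gamma_2$ and $M_1\boxtimes M_2\ge\Phi_1\boxtimes\Phi_2$. By Lemma~\ref{lem:dual}, $\Phi_1\boxtimes\Phi_2=\Phi$ and $\tr_X(M_1\boxtimes M_2)=\tr_{X_1}(M_1)\boxtimes\tr_{X_2}(M_2)$. So $M_1\boxtimes M_2$ is feasible, with value $\vartheta(\Gamma_1)\vartheta(\Gamma_2)$.
\end{proof}

\begin{corollary}
For any $G$ and any composition rule, a valid assisted encoding for $\cC$ and $\cN$ can exist only if $\vartheta(\Gamma_\cC)\le\vartheta(\Gamma_\cN)$. If $G$ is quasitriangular, one for $\cC$ and $\cN^{\boxtimes n}$ can exist only if $\vartheta(\Gamma_\cC)\le\vartheta(\Gamma_\cN)^n$. When there is no side information, so that $F$ and $\cC$ are identities, $\vartheta(\Gamma_\cC)=d(S)$.
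\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:ea},~\ref{thm:sdp},~\ref{thm:mono} and~\ref{thm:mult}. In the last case $\Gamma_\cC=\Delta$ by (V4).
\end{proof}

\begin{remark}
If $G$ is of Kac type, forgetting the action preserves duals and traces. It therefore sends feasible points of (P) and (D) to feasible points of the same value, and $\vartheta$ agrees with the number of the underlying graph. Theorem~\ref{thm:mult} still has new content, since $\boxtimes$ is in general not the ordinary tensor product of the underlying graphs. Outside the Kac case the number itself changes. For instance, for $SU_q(2)$ the discrete graph on $B(\mathbb C^2)$ has $\vartheta=(q+q^{-1})^2$ rather than $4$.
\end{remark}

\section{Classical channels}\label{sec:classical}

We recall the concrete description of commutative systems. An action of $G$ on a finite set $\Omega$ is given by a representation $u=(u_{xk})$ which is a \emph{magic unitary}: each row and each column consists of orthogonal projections summing to $1$~\cite[Thm.~3.1]{Wan}. A channel $(\Omega,u)\to(\Omega',v)$ is a stochastic matrix $p$ with $pu=vp$. Intertwiners between such actions are closed under transposes and entrywise products. So the $0/1$ support matrix of $p$ is also an intertwiner, and it is the relation $\R(p)$.

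A confusability graph on $\Omega$ is a reflexive symmetric relation $\simeq$ whose matrix commutes with $u$. Equivalently, $u_{xk}u_{yl}=0$ whenever exactly one of $x\simeq y$ and $k\simeq l$ holds. For $K\subseteq\Omega$, consider the projections $u_{xK}=\sum_{k\in K}u_{xk}$. As in the introduction, $K$ is \emph{classical} if these commute as $x$ varies. Singletons are always classical, and for an ordinary group every subset is.

\begin{theorem}\label{thm:classical}
A confusability graph on $(\Omega,u)$ is the confusability graph of a channel into a commutative system iff every edge is contained in a classical clique.
\end{theorem}

\begin{proof}
Let $p:(\Omega,u)\to(\Omega',v)$ be such a channel, with support matrix $r$. The sets $K_y=\{k:r_{yk}=1\}$ are cliques, and they cover all edges. The equation $ur^{T}=r^{T}v$ reads
\[
u_{xK_y}=\sum_{z\,:\,r_{zx}=1}v_{zy}.
\]
For fixed $y$ the projections $v_{zy}$ are mutually orthogonal, so $K_y$ is classical.

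Conversely, let $\mathcal K$ be the set of nonempty classical cliques, and suppose that it covers all edges. For $K\in\mathcal K$ and $L\subseteq\Omega$, put
\[
v_{LK}=\prod_{x\in L}u_{xK}\prod_{x\notin L}(1-u_{xK}).
\]
For fixed $K$ these are orthogonal projections summing to $1$, and
\begin{equation}\label{eq:member}
u_{xK}=\sum_{L\ni x}v_{LK}.
\end{equation}

We claim that $v_{LK}\neq0$ implies $L\in\mathcal K$. Since $\sum_xu_{xK}=|K|$, we have $|L|=|K|>0$. If $x\not\simeq y$ then $u_{xK}u_{yK}=0$, because $K$ is a clique; so $L$ is a clique. Writing $\Delta_G$ for the coproduct,~\eqref{eq:member} gives
\begin{equation}\label{eq:coprod}
\Delta_G(u_{xK})=\sum_zu_{xz}\otimes u_{zK}=\sum_Lu_{xL}\otimes v_{LK}.
\end{equation}
These elements commute as $x$ varies. Multiplying a commutator by $1\otimes v_{LK}$ shows that $L$ is classical. This proves the claim.

Substituting~\eqref{eq:coprod} into the definition of $v_{MK}$ gives $\Delta_G(v_{MK})=\sum_{L\in\mathcal K}v_{ML}\otimes v_{LK}$. The counit sends $v_{LK}$ to $\delta_{LK}$. Hence $\delta_L\mapsto\sum_Kv_{LK}\otimes\delta_K$ is a unital $*$-homomorphism defining an action on $\mathcal K$, and $v$ is a magic unitary by~\cite[Thm.~3.1]{Wan}.

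By~\eqref{eq:member}, the membership matrix $r$, with $r_{Lx}=1$ iff $x\in L$, is an intertwiner. So is the diagonal part $n$ of $r^Tr$, which is invertible because singletons belong to $\mathcal K$. Thus $rn^{-1}$ is a channel $\Omega\to\mathcal K$. It confuses two points iff they lie in a common member of $\mathcal K$, so its confusability graph is the given one.
\end{proof}

\begin{corollary}
A triangle-free confusability graph comes from a channel into a commutative system iff $u_{xk}$ and $u_{yl}$ commute for all edges $\{x,y\}$ and $\{k,l\}$. That is, the action must factor through Bichon's quantum automorphism group of the graph.
\end{corollary}

\begin{proof}
The only clique containing an edge $K=\{k,l\}$ is $K$ itself. For $x\ne y$, the projections $u_{xK}$ and $u_{yK}$ commute iff
\[
u_{xk}u_{yl}+u_{xl}u_{yk}=u_{yl}u_{xk}+u_{yk}u_{xl}.
\]
All four terms vanish unless $\{x,y\}$ is an edge, and the stated commutation relations imply this equation. Conversely, multiplying the equation on the left by $u_{xk}$ gives $u_{xk}u_{yl}=u_{xk}u_{yl}u_{xk}$. This is self-adjoint, so $u_{xk}$ and $u_{yl}$ commute.
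\end{proof}

\begin{example}\label{ex:square}
Take the $4$-cycle $1,2,3,4$, and let $G$ be its quantum automorphism group. This is $O_2^{-1}$, a twist of $O(2)$ by a $\pm1$-valued 2-cocycle~\cite[Thms.~4.2, 4.3]{BBC}, so it is quasitriangular. For any two projections $p,q$, the matrix
\[
\begin{pmatrix}p&0&1-p&0\\0&q&0&1-q\\1-p&0&p&0\\0&1-q&0&q\end{pmatrix}
\]
is a magic unitary commuting with the adjacency matrix. It therefore defines a representation of the function algebra of $G$ with $u_{11}\mapsto p$ and $u_{22}\mapsto q$. Choosing $pq\ne qp$ shows that $u_{11}$ and $u_{22}$ do not commute. So every covariant channel with this confusability graph has a noncommutative target.
\end{example}

\end{document}
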